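\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}[lemma]{Remark}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lemma*}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sig}{\Sigma_2^{\mathsf{P}}}
\newcommand{\NashD}{\textsc{Nash-D}}
\newcommand{\EDTD}{\textsc{EDT-D}}

\title{Imperfect-Recall Games: A Short Proof That\\ Equilibrium Existence Is $\Sig$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of deciding whether an extensive-form game with imperfect recall has an equilibrium. Tewolde et al.\ (IJCAI 2024) proved its approximate version $\Sig$-complete, both for Nash equilibria and for equilibria based on evidential decision theory (EDT), by two separate reductions. We derive both results, with all of their restrictions on the games, from a single quadratic polynomial and two elementary estimates. For EDT, the proof also lowers the degree of absentmindedness from $4$ to the optimal $2$ and uses no chance nodes. The same plan gives a short proof that the exact problems are $\exists\R$-hard.
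\end{abstract}

\section{Introduction}

A finite game whose players remember their own past always has a Nash equilibrium in behavioral strategies \citep{Nash51,Kuhn53}. The guarantee is lost once players can forget \citep{Wichardt08}, as they do in models of teams, of abstracted games, and of agents that run as several copies. It then becomes a computational question whether a given game has an equilibrium at all.

\citet{TZO24} settled the approximate version of this question. It is $\Sig$-complete for Nash equilibria (their Theorem~2) and for EDT equilibria (their Theorem~4), even in restricted two-player zero-sum games. We take this pair of statements as the main theorem of their paper. Their results on search problems are not treated here.

Their two hardness proofs are the simplest we know of. The one for Nash equilibria imports the $\Sig$-hardness of the max-min value from \citet{ZFS23}, attaches a subgame without equilibrium, and bounds the probability of reaching that subgame. The one for EDT equilibria starts afresh from quantified satisfiability. It uses quartic penalties to force both players close to Boolean vectors, bounds the effect of rounding them, and carries these errors through several deviation arguments.

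A small example shows the plan of our proof. P1 calls heads or tails twice, forgetting her first call, and pays a fine $K\ge 2$ if the calls differ. P2 either exits or guesses her first call. For guessing he receives $1/K$ from P1, and for a wrong guess he pays her $1$. Against any fixed strategy of P2, P1 gets at least $0$ by always calling the side he guesses less often. Against any fixed strategy of P1, P2 holds her to at most $-1/K$ by guessing the side she calls more often. So every profile leaves someone a deviation worth at least $1/(2K)$.

In this paper, we replace the coin by a truth assignment and the guess by a choice of one literal from every clause. The first deviation is then always available, and the second is available exactly in no-instances. Each deviation is read off the opponent's strategy by taking its largest coordinates. We therefore never need to show that a strategy is nearly Boolean, and the hardness proof has no rounding errors to track. Table~\ref{tab:summary} lists the results.

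\begin{table}[t]
\centering\small
\begin{tabular}{lp{5.1cm}p{5.1cm}}
\toprule
Problem & \citet{TZO24} & This paper\\
\midrule
\NashD: $\Sig$-complete & no absentmindedness (their Thm.~2) & the same (Thm.~\ref{thm:nash})\\[3pt]
\EDTD: $\Sig$-complete & one infoset per player, degree $4$ (their Thm.~4) & one infoset per player, degree $2$, no chance nodes (Thm.~\ref{thm:edt})\\[3pt]
Exact: $\exists\R$-hard & degree $4$, one player has perfect recall (their Thms.~1 and~3) & degree $2$, one player moves once, no chance nodes (Thm.~\ref{thm:exact})\\
\bottomrule
\end{tabular}
\caption{Restrictions under which hardness holds. All games are two-player zero-sum, and ``degree'' is an upper bound on the degree of absentmindedness. The first two rows hold at inverse-polynomial precision.}
\label{tab:summary}
\end{table}

Several ingredients are borrowed. The exit action, the use of matching pennies to destroy equilibria, and the grid argument for membership all appear in \citet{TZO24}. Fining the maximizer for an inconsistent assignment is the device of \citet{ZFS23}; see \citet{KM92} for the earlier pure-strategy result and \citet{CZC26} for a recent treatment. Conflicts between literal occurrences go back to \citet{Karp72}. Encoding conflicts by a quadratic form on a simplex is the idea of \citet{MS65}, and the hardness of testing a form for nonnegativity on an orthant is due to \citet{MK87}. Our contribution is to combine these in one polynomial that serves both theorems and has a direct analysis.

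Section~\ref{sec:prelim} fixes the definitions, Section~\ref{sec:poly} introduces the polynomial, and Section~\ref{sec:games} turns it into games. The appendix has the complete proofs. For the main theorem, the only imported result is the $\Sig$-completeness of $\exists\forall$3-DNF-SAT.

\section{Imperfect-Recall Games}\label{sec:prelim}

We use the model of \citet{TZO24}. A game is an explicitly given finite tree with rational payoffs at its leaves. Each inner node belongs to a player or to chance, which follows a given rational distribution. The nodes of each player are partitioned into \emph{infosets}, and all nodes of an infoset offer the same actions. The \emph{degree of absentmindedness} is the largest number of nodes that one infoset has on one root-to-leaf path. If it is $1$, the game has \emph{no absentmindedness}.

\paragraph{Strategies.} A (behavioral) strategy gives one distribution over actions for each infoset of the player. She samples from it independently at every visit. In a two-player zero-sum (2p0s) game we record only the expected payoff of P1, which P2 minimizes.

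\paragraph{Equilibria.} A strategy profile is an \emph{$\epsilon$-Nash equilibrium} if no player gains more than $\epsilon$ by changing her strategy. It is an \emph{$\epsilon$-EDT equilibrium} if no player gains more than $\epsilon$ by changing her distribution at a single infoset, where the change applies to all visits. Exact equilibria are the case $\epsilon=0$. With one infoset per player, the two definitions are identical.

\paragraph{Computational Problems.} The promise problem \NashD{} takes a game and a rational $\epsilon>0$ in binary. The answer is yes if the game has an exact Nash equilibrium, and no if it has no $\epsilon$-Nash equilibrium. \EDTD{} is the analogue for EDT equilibria. Precision is measured after shifting and scaling payoffs into $[0,1]$. Hardness holds at \emph{1/poly precision} if the reduction keeps $1/\epsilon$ polynomially bounded.

\section{From Formulas to a Quadratic Polynomial}\label{sec:poly}

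\begin{lemma}[\citealp{Stockmeyer76}]\label{lem:qsat}
Given a DNF formula $\phi(a,b)$ with at most three literals per term, it is $\Sig$-complete to decide whether $\exists a\,\forall b\;\phi(a,b)$ holds over the Boolean values.
\end{lemma}

Let $a=(a_1,\dots,a_n)$ with $n\ge1$. Write $\neg\phi$ as a conjunction of clauses $C_1,\dots,C_m$, each a set of one to three literals. We include the tautology $C_1=\{a_1,\bar a_1\}$, which does not change the answer. It plays the role of the coin in the introductory example.

\paragraph{Assignments and Selections.} Let $L$ be the set of the $2n$ literals over $a$. An \emph{assignment} $\sigma\subseteq L$ contains exactly one of $a_i,\bar a_i$ for each $i$. A \emph{selection} $T=(\ell_1,\dots,\ell_m)$ picks a literal $\ell_j\in C_j$ from each clause. We say that $\sigma$ and $T$ \emph{clash} if $\bar\ell_j\in\sigma$ for some $j$, or $\ell_k=\bar\ell_j$ for some $j<k$.

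An assignment extends to a model of $\neg\phi$ exactly when some selection does not clash with it. Hence:
\begin{itemize}
\item[(Y)] In a yes-instance, some assignment clashes with every selection.
\item[(N)] In a no-instance, every assignment has a selection that does not clash with it.
\item[(A)] In any instance, every selection clashes with some assignment, namely any that contains $\bar\ell_1$.
\end{itemize}

\paragraph{The Polynomial.} P1 controls a vector $x\in X:=[0,1]^L$. We put $x_\ell:=0$ for literals $\ell$ over $b$. P2 controls a weight $y_{j\ell}$ for each clause $j$ and each $\ell\in C_j$. Write $s_j:=\sum_{\ell\in C_j}y_{j\ell}$ and $s:=\sum_j s_j$. His domain is $Y:=\{y\ge0: s\le1\}$, and we think of $y=0$ as exiting. With $K:=36nm^2$, define
\[
U(x,y):=
\underbrace{\sum_{j}\sum_{\ell\in C_j}x_{\bar\ell}\,y_{j\ell}}_{E_1}
+\underbrace{\sum_{j<k}\ \sum_{\ell\in C_j:\,\bar\ell\in C_k}y_{j\ell}\,y_{k\bar\ell}}_{E_2}
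+\underbrace{\sum_j\Big(s_j-\frac sm\Big)^2}_{E_3}
-\frac{s^2}{K}
-K\sum_{i}x_{a_i}x_{\bar a_i}.
\]
The nonnegative terms $E_1,E_2,E_3$ charge P2 for contradicting P1, for contradicting himself, and for treating the clauses unequally. The fourth term is his reward for taking part. The last term fines P1 for contradicting herself.

For an assignment $\sigma$, let $x^\sigma$ be $1/n$ on the literals of $\sigma$ and $0$ elsewhere. For a selection $T$, let $y^T$ be $1/m$ on the pairs $(j,\ell_j)$ and $0$ elsewhere.

\begin{lemma}\label{lem:key}
The polynomial $U$ has the following properties.
\begin{enumerate}
\item[(i)] $U(x,0)\le0$ for all $x\in X$, with equality for every $x^\sigma$.
\item[(ii)] For each $y\in Y$ there is a $\sigma$ with $U(x^\sigma,y)\ge0$. In a yes-instance, one $\sigma$ works for all $y$.
\item[(iii)] In a no-instance, for each $x\in X$ there is a $T$ with $U(x,y^T)\le-\frac{3}{4K}$.
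\end{enumerate}
\end{lemma}

For (ii), we look at the heaviest literal of each clause. For (iii), we look at the heavier literal of each variable. The reward is quadratic in $s$ so that the charges can cover it however close P2 is to exiting. This is what makes the equilibrium in yes-instances exact.

\section{Deciding Equilibrium Existence}\label{sec:games}

Lemma~\ref{lem:key} says that P1 can always answer P2 with a payoff of at least $0$. In a yes-instance she can do so with one fixed strategy, which forms an equilibrium with exiting. In a no-instance P2 can always answer her with a payoff of at most $-3/(4K)$, so no profile is close to an equilibrium. It remains to write $U$ as a game in two ways.

\subsection{Nash Equilibria}\label{sec:nash}

The game $\Gamma_1$ gives each coordinate of $x$ and each clause its own infoset. For every $\ell\in L$, P1 has an infoset with two actions and takes the first with probability $x_\ell$. P2 has one infoset where he enters with probability $\rho$ and exits otherwise. For every $j$, he also has an infoset where he picks $\ell\in C_j$ with probability $q_{j\ell}$. The vector $q/m$ lies in $Y$ and has $s=1$ and $E_3=0$. We want the utility
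\begin{align}
V(x;\rho,q)&:=\rho\,U(x,q/m)+(1-\rho)\,U(x,0)\label{eq:V}\\
&\phantom{:}=\frac{\rho}{m}\sum_j\sum_{\ell\in C_j}x_{\bar\ell}\,q_{j\ell}
+\frac{\rho}{m^2}\sum_{j<k}\ \sum_{\ell\in C_j:\,\bar\ell\in C_k}q_{j\ell}\,q_{k\bar\ell}
-\frac{\rho}{K}-K\sum_i x_{a_i}x_{\bar a_i}.\notag
\end{align}
Each monomial is a product of at most three action probabilities from \emph{distinct} infosets.

We realize $V$ in the usual way \citep{GPS20,TOCG23}. Chance draws one of the $N$ monomials uniformly, and its infosets are visited in turn. P1 receives $N$ times its coefficient if all of its actions are taken, and $0$ otherwise. Infosets that occur in no monomial affect nothing and are omitted. The expected payoff is $V$, and no path visits an infoset twice.

\begin{thm}\label{thm:nash}
The problem \NashD{} is complete for $\Sig$. It stays hard at 1/poly precision on 2p0s games without absentmindedness.
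\end{thm}

\subsection{EDT Equilibria}\label{sec:edt}

The game $\Gamma_2$ has one infoset per player. The actions of P1 are the literals in $L$. The actions of P2 are the pairs $(j,\ell)$ with $\ell\in C_j$, together with \emph{exit}. So P1's strategies are the probability vectors $x\in X$, which include every $x^\sigma$. P2's strategies are the vectors $y\in Y$, with probability $1-s$ on exit.

Since $E_3=\sum_js_j^2-s^2/m$, we have $U(x,y)=x^\top\!Ax+x^\top\!By+y^\top\!Dy$ with
\begin{gather*}
A_{a_i,\bar a_i}=-K,\qquad B_{\bar\ell,(j,\ell)}=1\quad(\ell\in C_j\cap L),\\
D_{(j,\ell),(k,\ell')}=\mathbf 1[j<k,\ \ell'=\bar\ell]+\mathbf 1[j=k]-\tfrac1m-\tfrac1K .
\end{gather*}
All other entries, including those indexed by exit, are $0$. In $\Gamma_2$, P1 moves twice and then P2 moves twice. If the four actions are $\ell,\ell',\alpha,\beta$, then P1 receives
\[
A_{\ell,\ell'}+B_{\ell,\alpha}+D_{\alpha,\beta}.
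\]
The four moves are independent, so her expected payoff is $U(x,y)$.

\begin{thm}\label{thm:edt}
The problem \EDTD{} is complete for $\Sig$. It stays hard at 1/poly precision on 2p0s games that have one infoset per player, degree of absentmindedness $2$, and no chance nodes.
\end{thm}

The same hardness holds for \NashD, because the two concepts agree on these games.

\begin{rem}
The degree $2$ cannot be lowered. Without absentmindedness, payoffs are linear in the distribution at each infoset. EDT equilibria are then the mixed Nash equilibria of the finite game with one agent per infoset, so they always exist \citep{Nash51}.
\end{rem}

\subsection{Exact Equilibria}\label{sec:exact}

The main theorem does not depend on this subsection. We include it because the same plan recovers the other two existence theorems of \citet{TZO24}. Recall that $\exists\R$ and $\exists\forall\R$ consist of the problems that reduce in polynomial time to deciding first-order sentences over the reals with the indicated quantifier blocks.

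\begin{lemma}[\citealp{Hansen19}; see Proposition~1 of \citealp{BH20}]\label{lem:quad}
It is $\exists\R$-hard to decide whether a system of quadratic equations with integer coefficients has a solution $w\ge0$ with $\sum_iw_i\le1$.
\end{lemma}

As in those papers, one player proposes a solution and the other picks an equation and a sign. We add two actions that let the proposer answer any fixed strategy with a payoff of at least $0$.

\begin{thm}\label{thm:exact}
For both Nash and EDT equilibria, the exact existence problem lies in $\exists\forall\R$ and is $\exists\R$-hard. It stays hard on 2p0s games without chance nodes in which each player has one infoset, P1 moves twice, and P2 moves once.
\end{thm}

\section{Conclusion}

Both $\Sig$-hardness results come from one quadratic polynomial, read once over products of simplices and once over a single simplex per player. In all of our games the min-max value is $0$ by design, so an equilibrium exists exactly when P1 can guarantee $0$. This is why no separate subgame without equilibrium has to be analyzed. For the exact problems, our arguments leave the gap between $\exists\R$ and $\exists\forall\R$ where it was.

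\appendix

\section{On Section~\ref{sec:poly}}

\begin{lemma*}[Restatement of Lemma~\ref{lem:key}]
(i) $U(x,0)\le0$ for all $x\in X$, with equality for every $x^\sigma$.
(ii) For each $y\in Y$ there is a $\sigma$ with $U(x^\sigma,y)\ge0$. In a yes-instance, one $\sigma$ works for all $y$.
(iii) In a no-instance, for each $x\in X$ there is a $T$ with $U(x,y^T)\le-\frac{3}{4K}$.
\end{lemma*}

\begin{proof}
\textbf{(i)} At $y=0$ only the fine $-K\sum_ix_{a_i}x_{\bar a_i}$ remains, and it vanishes at $x^\sigma$.

\medskip\noindent
\textbf{(ii)} Given $y$, let $T$ select in each clause a literal $\ell_j$ with the largest weight $y_{j\ell}$. By (A) and (Y), it suffices to show that $U(x^\sigma,y)\ge0$ whenever $\sigma$ clashes with $T$. Put $t:=s/m\le1$. Then
\[
U(x^\sigma,y)=E_1+E_2+E_3-\frac{t^2}{36n}.
\]
If some $s_j\le t/2$, then $E_3\ge t^2/4$. Otherwise $y_{j\ell_j}\ge s_j/3\ge t/6$ for every $j$. In that case, a clash $\bar\ell_j\in\sigma$ gives $E_1\ge t/(6n)$, and a clash $\ell_k=\bar\ell_j$ gives $E_2\ge t^2/36$. Each of the three bounds is at least $t^2/(36n)$.

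\medskip\noindent
\textbf{(iii)} Given $x$, let $\sigma$ contain for each variable a literal with the larger weight, and put $v:=\max_i\min\{x_{a_i},x_{\bar a_i}\}$. Then $x_\ell\le v$ for every literal $\ell\notin\sigma$, and $\sum_ix_{a_i}x_{\bar a_i}\ge v^2$. By (N), some selection $T$ does not clash with $\sigma$. At $y^T$ we have $s=1$ and $E_2=E_3=0$. No $\bar\ell_j$ lies in $\sigma$, so $E_1=\frac1m\sum_jx_{\bar\ell_j}\le v$. Therefore
\[
U(x,y^T)\le v-Kv^2-\frac1K\le\frac1{4K}-\frac1K=-\frac3{4K}.\qedhere
\]
\end{proof}

\section{On Section~\ref{sec:games}}

\subsection{On Approximate Equilibria}

\begin{thm*}[Restatement of Theorems~\ref{thm:nash} and~\ref{thm:edt}]
\NashD{} and \EDTD{} are complete for $\Sig$. At 1/poly precision and on 2p0s games, \NashD{} stays hard without absentmindedness, and \EDTD{} stays hard with one infoset per player, degree of absentmindedness $2$, and no chance nodes.
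\end{thm*}

\begin{proof}
\textbf{Hardness.} Lemma~\ref{lem:key} applies directly to the strategies of $\Gamma_2$. By \eqref{eq:V}, its three statements also hold in $\Gamma_1$. Indeed, $\rho=0$ gives $U(x,0)$, we have $V(x^\sigma;\rho,q)=\rho\,U(x^\sigma,q/m)$, and entering and then playing $T$ gives $U(x,y^T)$. The following argument thus covers both games.

In a yes-instance, take the single $\sigma$ from (ii). Let P1 play $x^\sigma$ and let P2 exit. The payoff is $0$. P1 cannot raise it by (i), and P2 cannot lower it by (ii). This is an exact Nash equilibrium.

In a no-instance, take any profile. P1 can deviate to a payoff of at least $0$ by (ii), and P2 can deviate to a payoff of at most $-3/(4K)$ by (iii). Their two gains add up to at least $3/(4K)$. So there is no $\frac1{4K}$-Nash equilibrium.

Both games can be built in polynomial time and have the stated structure. In $\Gamma_2$, Nash and EDT equilibria coincide at every precision. The payoffs lie in $[-NK,N]$ for $\Gamma_1$, where $N=O(n+m^2)$, and in $[-K-2,2]$ for $\Gamma_2$. Hence the precision is still 1/poly after normalization. Lemma~\ref{lem:qsat} now gives both hardness claims.

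\medskip\noindent
\textbf{Membership.} Consider a game with any number of players, $H$ nodes, and payoffs in $[0,1]$. Put $M:=\lceil3H/\epsilon\rceil$. A \emph{deviation} replaces one player's strategy (for Nash) or her distribution at one infoset (for EDT). A profile or deviation is \emph{on the grid} if its probabilities are multiples of $1/M$. Rounding down partial sums moves any distribution onto the grid and changes each probability by at most $1/M$.

Changing all action probabilities by at most $1/M$ changes each expected payoff by at most $\epsilon/3$. To see this, switch the distributions one \emph{node} at a time. Reach probabilities and continuation payoffs lie in $[0,1]$, so a node with $d$ actions contributes at most $d/M$. The tree has fewer than $H$ edges, so the total is at most $H/M\le\epsilon/3$.

Now consider the statement
\begin{center}
\emph{there is a grid profile at which every grid deviation gains at most $2\epsilon/3$.}
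\end{center}
Grid points have polynomial bit length, and their payoffs can be computed in polynomial time. So this is a $\Sig$ predicate. If an exact equilibrium exists, its rounding is a witness, because the payoffs before and after any deviation each move by at most $\epsilon/3$. Conversely, any witness is an $\epsilon$-equilibrium, because rounding a deviation changes its payoff by at most $\epsilon/3$. The predicate therefore accepts every yes-instance and rejects every no-instance.
\end{proof}

\subsection{On Exact Equilibria}

\begin{thm*}[Restatement of Theorem~\ref{thm:exact}]
For both Nash and EDT equilibria, the exact existence problem lies in $\exists\forall\R$ and is $\exists\R$-hard. It stays hard on 2p0s games without chance nodes in which each player has one infoset, P1 moves twice, and P2 moves once.
\end{thm*}

\begin{proof}
\textbf{Membership.} Expected payoffs are explicit polynomials in the action probabilities. So ``there is a profile at which no deviation gains'' is an $\exists\forall$-sentence over the reals of polynomial size.

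\medskip\noindent
\textbf{Hardness.} Take a system from Lemma~\ref{lem:quad}. Add a slack coordinate to $w$ and multiply the lower-degree terms by powers of $\sum_iw_i$. The question becomes whether homogeneous quadratics $f_1,\dots,f_r$ have a common zero $w$ in the probability simplex.

P1 has one action per coordinate of $w$ and two more, so her strategy is a probability vector $x=(w,u,v)$. Let
\[
G:=\{\pm f_1(w),\ \dots,\ \pm f_r(w),\ \pm uv,\ \pm(u-v)\}.
\]
The last two pairs vanish together only at $u=v=0$. So $G$ has a common zero among P1's strategies if and only if the system is solvable.

P2 picks some $g\in G$, and P1 then moves twice without observing it. As in $\Gamma_2$, we pay the quadratic coefficients of $g$ on her pair of moves and the linear ones on her first move. Her expected payoff is then $g(x)$. Each player has one infoset, so Nash and EDT equilibria coincide.

If $x$ is a common zero, then $x$ and the uniform distribution on $G$ form an equilibrium, since each of them fixes the payoff at $0$. Conversely, let $(x,y)$ be an equilibrium. P1's pure strategies $u=1$ and $v=1$ earn opposite payoffs against every $g\in G$, and hence against $y$. So her equilibrium payoff is at least $0$. Because P2 best-responds, that payoff equals $-\max_{g\in G}|g(x)|$. Thus $x$ is a common zero.
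\end{proof}

\end{document}
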